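\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pm}{\mathcal{P}_m}

\title[Limit cycles of piecewise linear Li\'enard systems]{A superlinear lower bound for the number of limit cycles of piecewise linear Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34C07, 34A36, 37G15, 11K38}

\keywords{Piecewise linear Li\'enard system; limit cycle; Tonnelier's conjecture; reversible center; Hammersley point set}

\begin{document}

\begin{abstract}
Let \(H_m\) be the maximum number of limit cycles of the Li\'enard system \(\dot x=y-F(x),\ \dot y=-x\) when \(F\) is piecewise linear with \(m\) jump points and no fold points. Tonnelier conjectured that \(H_m=2m\), and Chen, Jin, Li and Lu [arXiv:2610.11916] refuted this by proving \(H_m\geq4m-2\). We show that \(H_m\) has no linear upper bound at all: \(H_m>\frac1{10}\,m\ln m\) for every \(m\). The limit cycles that we construct are hyperbolic and of crossing type, and our functions \(F\) are piecewise constant. For continuous \(F\) with \(n\) fold points, where \(3n-4\) limit cycles were known, we obtain a lower bound of order \(n\ln n\).
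\end{abstract}

\maketitle

\section{Introduction and main results}

The second part of Hilbert's sixteenth problem concerns the number of limit cycles of a planar polynomial vector field as a function of its degree; see~\cite{I02}. For a piecewise linear system, the number of switching lines takes the place of the degree. The first quantitative question is then the order of growth: can each switching line account for more than a bounded number of limit cycles?

We consider this question for the Li\'enard system
\begin{equation}\label{eq:system}
\dot x=y-F(x),\qquad \dot y=-x,
\end{equation}
with \(F\) piecewise linear. Tonnelier~\cite{T02} conjectured that \eqref{eq:system} has at most \(n\) limit cycles if \(F\) is continuous with \(n\) fold points, and at most \(2m\) if \(F\) has \(m\) jump points and no fold points. These values are correct for \(n=1,2\) and for \(m=1\); see~\cite{LPV15} and the accounts in~\cite{CCJL26,CJLL26}. Chen, Li, Zhang and Zhang~\cite{CLZZ26} constructed \(2m+n\) limit cycles with \(m\) jump points and \(n\) fold points, and conjectured that this number is maximal.

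Both parts of Tonnelier's conjecture were recently disproved. In the continuous case, Cai, Chen, Jin and Lu~\cite{CCJL26} obtained \(|3n-4|\) limit cycles. In the discontinuous case, Chen, Jin, Li and Lu~\cite{CJLL26} obtained \(4m-2\). The same papers give the upper bounds \(2^{28(n+1)^2}\) and \(2^{224(m+1)^2}\), respectively. Their examples are small perturbations of the linear center. To our knowledge, these linear lower bounds are the best available, and they leave open whether Tonnelier's conjecture holds with larger constants. We prove that it does not.

We use the terminology of~\cite{CLZZ26,CJLL26}.

\begin{definition}
Let \(F:\R\to\R\) be piecewise linear with finitely many pieces. A point \(\xi\) is a \emph{jump point} of \(F\) if \(F(\xi^-)\neq F(\xi^+)\). It is a \emph{fold point} if \(F\) is continuous at \(\xi\) and the two one-sided slopes at \(\xi\) differ. In both cases \(x=\xi\) is called a \emph{switching line}.
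\end{definition}

Solutions of \eqref{eq:system} are Filippov solutions. An orbit \emph{crosses} a switching line at \((\xi,y)\) if \(y-F(\xi^-)\) and \(y-F(\xi^+)\) are nonzero and have the same sign. A \emph{crossing limit cycle} is an isolated periodic orbit that meets switching lines only in this way. It is \emph{hyperbolic} if its return map has derivative different from \(1\). Write \(\Pm\) for the set of piecewise linear functions that have exactly \(m\) jump points and no fold points, and \(H_m\) for the maximum number of limit cycles of \eqref{eq:system} over \(F\in\Pm\). In~\cite{CJLL26}, \(H_m\) also counts grazing, sliding and composite cycles, but we shall need only crossing ones.

\begin{theorem}\label{thm:main}
Let \(d\geq1\) and \(m>6\cdot27^d\) be integers. There is a piecewise constant \(F\in\Pm\) for which system~\eqref{eq:system} has at least
\begin{equation}\label{eq:count}
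\Bigl(1+\frac d3\Bigr)\bigl(m-6\cdot27^d\bigr)
\end{equation}
hyperbolic crossing limit cycles. If \(m\geq2916\), then \(d\) can be chosen so that \eqref{eq:count} exceeds \(\frac1{10}m\ln m\). Moreover,
\[
H_m>\frac1{10}\,m\ln m\qquad\text{for every }m\geq1.
\]
\end{theorem}

The same growth occurs when some or all of the switching values are fold points.

\begin{theorem}\label{thm:folds}
Let \(m,n\geq0\) be integers with \(\mu:=m+\lfloor n/2\rfloor\geq2916\). There is a piecewise linear \(F\) with exactly \(m\) jump points and \(n\) fold points for which system~\eqref{eq:system} has more than \(\frac1{10}\mu\ln\mu\) hyperbolic crossing limit cycles. In particular, continuous functions with \(n\) fold points can produce at least \((\frac1{20}-o(1))\,n\ln n\) limit cycles as \(n\to\infty\).
\end{theorem}

Thus \(H_m/m\to\infty\), and the number of limit cycles is not bounded by any fixed multiple of the number of parameters in \(F\). The improvement is in the order of growth. Taking \(d=10\) in \eqref{eq:count} gives more than \(4m-2\) cycles for all \(m\geq78\cdot27^{10}\). For small \(m\) the bound of~\cite{CJLL26} remains the better one, and we do not address the upper bound.

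The proof perturbs a reversible center that is far from linear. If \(F\) is piecewise constant, the transition across each zone is an explicit square-root map, and limit cycles arise from coincidences between two compositions of such maps. We take the two compositions to be nearly equal. In logarithmic coordinates, the terms of their first-order difference become piecewise linear functions, and the largest term determines the sign. The key point is that one zone in each half-plane suffices to raise all terms beyond a given index at once. When these operations are performed in digit-reversed order, every \(3^d\) of them cause about \(2d\cdot3^{d-1}\) changes of the largest term.

Several ingredients come from elsewhere. The zone maps are the vertical slit maps of the Loewner equation; see~\cite{GK04}. The digit-reversed order is that of the Hammersley point set~\cite{H60}, whose local discrepancy is known to have constant sign; see~\cite{GKOP23}. Reading off signs from a piecewise linear envelope is the principle of Viro's patchworking~\cite{V01}, which Itenberg and Shustin~\cite{IS00} applied to limit cycles. For polynomial vector fields, logarithmic factors were gained by Christopher and Lloyd~\cite{CL95}, and by Qin and Sun~\cite{QS26}, who also add up contributions of \(3\)-adic layers. Those constructions use many centers, whereas our cycles form a single nest. Every fact needed for the construction is proved below.

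Section~2 contains the construction and the proof of Theorem~\ref{thm:main}. Section~3 deduces Theorem~\ref{thm:folds}.

\section{The lower bound}

In a vertical strip where \(F\equiv c\), the orbits of \eqref{eq:system} are clockwise arcs of the circles \(x^2+(y-c)^2=\text{const}\). For \(c\in\R\) and \(b>0\), define the \emph{zone map}
\[
S_{c,b}(y)=c+\sqrt{(y-c)^2-b},\qquad y>c+\sqrt b.
\]
Suppose that \(F\equiv c\) on \((x_0,x_1)\), where \(0\leq x_0<x_1\) and \(x_1^2-x_0^2=b\). Then for \(y>c+\sqrt b\), the orbit through \((x_0,y)\) reaches \((x_1,S_{c,b}(y))\) while staying above the height \(c\). This map depends on the strip only through \(b\), so zones may be placed next to each other in any order.

A \emph{chain of length \(n\)} is a composition \(S_{c_n,b_n}\circ\cdots\circ S_{c_1,b_1}\). Its domain is the open half-line on which every step is defined. There it is real analytic and has positive derivative. We say that a function \(f\) has \emph{\(N\) sign changes} on an interval \(I\) if there are points \(y_0<\cdots<y_N\) in \(I\) with \(f(y_{i-1})f(y_i)<0\) for \(1\leq i\leq N\). Further sign changes are not excluded.

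Our first lemma converts sign changes of a difference of chains into limit cycles.

\begin{lemma}\label{lem:closing}
Let \(A_+\) and \(A_-\) be chains of lengths \(n_+,n_-\geq1\), both defined on a compact interval \(I\). Suppose that \(A_+-A_-\) has \(N\geq1\) sign changes on \(I\). Then for every \(m\geq n_++n_-+1\) there is a piecewise constant \(F\in\Pm\) for which \eqref{eq:system} has at least \(N\) hyperbolic crossing limit cycles.
\end{lemma}

\begin{proof}
Put \(f=A_+-A_-\), and let \(y_0<\cdots<y_N\) be points at which its signs alternate. Being analytic and nonconstant, \(f\) has finitely many critical values on \(I\). Choose a number \(\eta\) different from all of them, with \(|\eta|<\min_i|f(y_i)|\). Then \(f-\eta\) has a simple zero in each interval \((y_{i-1},y_i)\).

Let \((c_i^\pm,b_i^\pm)\), \(1\leq i\leq n_\pm\), be the parameters of \(A_\pm\). Set \(x_0^\pm=0\), \(x_i^\pm=(b_1^\pm+\cdots+b_i^\pm)^{1/2}\) and \(L_\pm=x_{n_\pm}^\pm\). For a large parameter \(R\), define
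\[
F(x)=\begin{cases}
-R,&x>L_+,\\
c_i^+,&x_{i-1}^+<x<x_i^+,\\
c_i^-,&-x_i^-<x<-x_{i-1}^-,\\
-R-\eta/2,&x<-L_-.
\end{cases}
\]
This function has at most \(n_++n_-+1\) jump points and no fold points.

Follow the orbit of \((0,y)\), \(y\in I\), in forward time. The argument and the value of \(S_{c,b}\) both exceed \(c\). Hence, for large \(R\), the orbit meets each of the lines \(x=x_i^+\), \(0\leq i\leq n_+\), above both adjacent values of \(F\), and it arrives at \((L_+,A_+(y))\). It then follows a circle centered at \((0,-R)\) to the point \((L_+,-2R-A_+(y))\). For large \(R\), this point lies below every value of \(F\). The orbit therefore returns to the \(y\)-axis, crossing each switching line on the way. On this return, the transition through a zone with parameters \((c,b)\) is
\[
\widetilde S(v)=c-\sqrt{(c-v)^2+b}<v.
\]
As \(v\to-\infty\), we have \(\widetilde S(v)-v\to0\) and \(\widetilde S'(v)\to1\). Thus the orbit meets the \(y\)-axis again at the height
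\[
B_+(y)=-2R-A_+(y)+o(1),
\]
where \(o(1)\) tends to zero in \(C^1(I)\) as \(R\to\infty\).

The substitution \((x,t)\mapsto(-x,-t)\) replaces \(F(x)\) by \(F(-x)\) in \eqref{eq:system}. So the same argument shows that the backward orbit of \((0,y)\) passes through the left half-plane and meets the \(y\)-axis at the height
\[
B_-(y)=-2R-\eta-A_-(y)+o(1).
\]
Consequently \(B_--B_+\to f-\eta\) in \(C^1(I)\). Fix \(R\) so large that \(B_--B_+\) has at least \(N\) simple zeros in the interior of \(I\). Each of them is a fixed point of the return map \(B_-^{-1}\circ B_+\), with multiplier \(B_+'/B_-'\neq1\), and so gives a hyperbolic crossing limit cycle. These cycles are distinct, since each crosses the \(y\)-axis from left to right exactly once.

Finally, we add jumps to \(F\) to the right of all these cycles until there are exactly \(m\) jump points.
\end{proof}

If the two chains have the same parameters and \(\eta=0\), the function \(F\) above is even and all the orbits considered are closed. We perturb this situation by inserting thin zones into the two chains. The next lemma describes first-order terms that can be produced in this way.

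\begin{lemma}\label{lem:first-order}
Let \(U_1,\cdots,U_G\) be chains of total length \(n\geq1\). Suppose that \(Y_0(y)=y\) and \(Y_g=U_g\circ Y_{g-1}\), \(1\leq g\leq G\), are defined on a compact interval \(I\). For \(0\leq g\leq G\), let \(C_g\neq0\), let \(z_g<\min_IY_g\), and let \(k_g\geq2\) be an integer. Assume that
\begin{equation}\label{eq:M}
M(y)=\sum_{g=0}^G\frac{C_g}{(Y_g(y)-z_g)^{k_g-1}\,Y_g'(y)}
\end{equation}
has \(N\) sign changes on \(I\). Then there are chains \(A_\pm\) defined on \(I\), of lengths \(n_\pm\geq n\) with
\[
n_++n_-=2n+\sum_{g=0}^G(k_g-1),
\]
such that \(A_+-A_-\) has \(N\) sign changes on \(I\).
\end{lemma}

\begin{proof}
Fix \(N+1\) points of \(I\) at which the signs of \(M\) alternate. For \(\nu>0\), put \(z_{gl}=z_g-l\nu\) and expand in partial fractions:
\[
C_g\prod_{l=1}^{k_g-1}\frac1{Y-z_{gl}}=\sum_{l=1}^{k_g-1}\frac{r_{gl}}{Y-z_{gl}},\qquad r_{gl}\neq0.
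\]
As \(\nu\to0\), the function
\[
M_\nu(y)=\sum_{g=0}^G\sum_{l=1}^{k_g-1}\frac{r_{gl}}{(Y_g(y)-z_{gl})\,Y_g'(y)}
\]
converges to \(M\) on \(I\). Fix \(\nu\) so that \(M_\nu\) and \(M\) have the same signs at the chosen points.

For \(\varepsilon>0\), associate with each pair \((g,l)\) the zone map
\[
S_{z_{gl},\,2\varepsilon|r_{gl}|}(Y)=Y-\varepsilon\frac{|r_{gl}|}{Y-z_{gl}}+\mathcal O(\varepsilon^2).
\]
It extends analytically in \((Y,\varepsilon)\) to a neighborhood of \(Y_g(I)\times\{0\}\). Start with two copies \(A_+\) and \(A_-\) of the chain \(U_G\circ\cdots\circ U_1\). Insert this zone map into \(A_+\) if \(r_{gl}<0\), and into \(A_-\) if \(r_{gl}>0\). In either case place it after \(U_1,\cdots,U_g\) and before \(U_{g+1},\cdots,U_G\). The resulting chains have the stated lengths and are defined on \(I\) for small \(\varepsilon\).

The derivative of \(U_G\circ\cdots\circ U_{g+1}\) at \(Y_g(y)\) is \(Y_G'(y)/Y_g'(y)\). Differentiation with respect to \(\varepsilon\) at \(\varepsilon=0\) therefore gives
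\[
A_+(y)-A_-(y)=\varepsilon\,Y_G'(y)M_\nu(y)+\mathcal O(\varepsilon^2).
\]
Since \(Y_G'>0\), the lemma follows by taking \(\varepsilon\) small.
\end{proof}

To control \eqref{eq:M}, we pass to logarithmic coordinates. For \(\beta\in\R\) and \(\delta>0\), let
\[
\theta_{\beta,\delta}(s)=\begin{cases}
s+\delta,&s\leq\beta-2\delta,\\
(s+\beta)/2,&\beta-2\delta\leq s\leq\beta,\\
s,&s\geq\beta.
\end{cases}
\]
This function is increasing and has Lipschitz constant \(1\). The following lemma shows that it is the logarithmic limit of a zone map.

\begin{lemma}\label{lem:log}
Given \(\beta\in\R\) and \(\delta,\lambda>0\), put \(a=e^{\lambda\beta}\), \(\rho=e^{\lambda(\beta-\delta)}\) and
\[
T(w)=\sqrt{w^2+2aw+\rho^2}-\rho,\qquad w>0.
\]
Then \(T(w)>0\), and the following statements hold.
\begin{enumerate}
\item[\textnormal{\textbf{(i)}}] For each \(z\in\R\) there are a zone map \(S\) and a number \(z'\) such that \(S(z+w)=z'+T(w)\) for all \(w>0\).
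\item[\textnormal{\textbf{(ii)}}] For all \(s\in\R\) and \(w>0\),
\[
\bigl|\ln T(e^{\lambda s})-\lambda\theta_{\beta,\delta}(s)\bigr|\leq\ln3,
\qquad
\frac12\leq\frac{wT'(w)}{T(w)}\leq2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \textbf{(i)}, take \(S=S_{z-a,\,a^2-\rho^2}\) and \(z'=z-a+\rho\). The point \(z+w\) is in the domain of \(S\) because \(w+a>\sqrt{a^2-\rho^2}\).

For \textbf{(ii)}, write \(\Omega=\sqrt{w^2+2aw+\rho^2}\). Then
\[
T(w)=\frac{w(w+2a)}{\Omega+\rho},
\qquad
\frac{wT'(w)}{T(w)}=\frac{w+a}{w+2a}\cdot\frac{\Omega+\rho}{\Omega}.
\]
The last two factors lie in \([\frac12,1]\) and \([1,2]\), which proves the second estimate. Next, both ratios
\[
\frac{w+2a}{\max\{w,a\}}
\qquad\text{and}\qquad
\frac{\Omega+\rho}{\max\{w,\sqrt{aw},\rho\}}
\]
lie in \([1,3]\). Hence \(\ln T(e^{\lambda s})\) differs by at most \(\ln3\) from
\[
\lambda\Bigl(s+\max\{s,\beta\}-\max\Bigl\{s,\frac{s+\beta}2,\beta-\delta\Bigr\}\Bigr)=\lambda\theta_{\beta,\delta}(s).
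\qedhere
\]
\end{proof}

We now specify the order in which these maps will act. Define \(\pi_d\) on the nonnegative integers by
\[
\pi_0(i)=0,\qquad
\pi_d(3i+r)=(2-r)3^{d-1}+\pi_{d-1}(i),\quad r\in\{0,1,2\}.
\]
Thus \(\pi_d\) reverses the last \(d\) ternary digits and replaces each digit \(r\) by \(2-r\). It has period \(3^d\) and maps each period bijectively onto \(\{0,\cdots,3^d-1\}\). The next lemma is a reflected form of the known one-sided discrepancy property of the Hammersley set; see~\cite{GKOP23}. We include a proof, with the case of equality that we need.

\begin{lemma}\label{lem:digits}
For integers \(d,j\geq0\) and \(0\leq g\leq3^d\), let \(N_d(g,j)\) be the number of integers \(i\) with \(0\leq i<j\) and \(\pi_d(i)<g\). Then
\[
N_d(g,j)\leq\frac{gj}{3^d},
\]
with equality whenever \(3^d\) divides \(gj\).
\end{lemma}

\begin{proof}
Equality is immediate for \(g=0\) and \(g=3^d\), and this covers \(d=0\). We proceed by induction, assuming \(d\geq1\) and \(0<g<3^d\). Write \(g=s3^{d-1}+g'\) with \(s\in\{0,1,2\}\) and \(0\leq g'<3^{d-1}\).

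For \(t\in\{0,1,2\}\), let \(j_t\) be the number of integers \(i\in[0,j)\) with \(i\equiv2-t\pmod3\). Then \(j_0\leq j_1\leq j_2\) and \(j_0+j_1+j_2=j\). On these \(j_t\) integers, \(\pi_d\) takes the values \(t3^{d-1}+\pi_{d-1}(i')\), \(0\leq i'<j_t\). Hence
\begin{equation}\label{eq:digit-step}
N_d(g,j)=\sum_{t<s}j_t+N_{d-1}(g',j_s)
\leq\sum_{t<s}j_t+\frac{g'}{3^{d-1}}\,j_s
\leq\frac{gj}{3^d}.
\end{equation}
To see the last inequality, note that \(\varphi(u)=\int_0^uj_{\lfloor t\rfloor}\dd t\) is convex on \([0,3]\), with \(\varphi(0)=0\) and \(\varphi(3)=j\). Thus \(\varphi(u)\leq uj/3\), and we take \(u=g/3^{d-1}\).

If \(3^d\) divides \(gj\), then \(3\) divides \(j\), because \(0<g<3^d\). So \(j_0=j_1=j_2=j/3\), and \(3^{d-1}\) divides \(g'j_s\). Both inequalities in \eqref{eq:digit-step} are then equalities.
\end{proof}

From now on, fix \(d\geq1\) and put
\begin{equation}\label{eq:parameters}
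\pi=\pi_d,\qquad G=3^d,\qquad K=4G^2,\qquad k_g=K+g,\qquad
\delta_p=\frac{GK}{k_pk_{p+1}},
\end{equation}
where \(0\leq g\leq G\) and \(0\leq p<G\). Since \(\delta_p=GK(1/k_p-1/k_{p+1})\), we have
\begin{equation}\label{eq:delta}
\sum_{p<g}\delta_p=\frac{Gg}{k_g},\qquad
0<\delta_p<\frac1{12},\qquad
|\delta_p-\delta_{p'}|\leq\frac{2G}{K^2}\,|p-p'|.
\end{equation}
The last estimate follows from \(\delta_p-\delta_{p+1}=2GK/(k_pk_{p+1}k_{p+2})\).

For an integer \(j\geq0\), let \(n_p(j)\) be the number of integers \(i\in[0,j)\) with \(\pi(i)=p\), and define
\begin{equation}\label{eq:lines}
V_j(g)=\sum_{p<g}\delta_p\Bigl(n_p(j)-\frac jG\Bigr),
\qquad
\ell_{j,g}(\tau)=k_g\bigl(V_j(g)-\tau\bigr)-\frac{g^2}{3G}.
\end{equation}
The affine functions \(\ell_{j,0},\cdots,\ell_{j,G}\) will give the relative logarithmic sizes of the terms of \eqref{eq:M} in the \(j\)-th range of amplitudes. We show that every index in
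\[
Q_j=\{q\in\{0,\cdots,G\}:G\text{ divides }qj\}
\]
appears on their upper envelope.

\begin{lemma}\label{lem:envelope}
For \(j\geq0\) and \(q\in Q_j\), put \(\tau_{j,q}=V_j(q)-2q/(3G)\).
\begin{enumerate}
\item[\textnormal{\textbf{(i)}}] The numbers \(\tau_{j,q}\) lie in \([-\frac34,0]\) and are strictly decreasing in \(q\in Q_j\).
\item[\textnormal{\textbf{(ii)}}] If \(0\leq g\leq G\) and \(g\neq q\), then \(\ell_{j,g}(\tau_{j,q})<\ell_{j,q}(\tau_{j,q})\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(E_p=n_p(j)-j/G\) and \(D(g)=\sum_{p<g}E_p=N_d(g,j)-gj/G\). Since \(\pi\) takes each value once per period, \(|E_p|\leq1\). By Lemma~\ref{lem:digits}, \(D(g)\leq0\) for all \(g\), and \(D(q)=0\) for \(q\in Q_j\). For \(0\leq u<v\leq G\), we have
\[
V_j(v)-V_j(u)=\delta_u\bigl(D(v)-D(u)\bigr)+\sum_{p=u}^{v-1}(\delta_p-\delta_u)E_p.
\]
By \eqref{eq:delta}, the last sum is at most \(G(v-u)^2/K^2\) in absolute value. Hence, for \(q\in Q_j\) and \(g\neq q\),
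\begin{equation}\label{eq:V-estimate}
\bigl|V_j(g)-V_j(q)-\delta_{\min\{g,q\}}D(g)\bigr|\leq\frac{G}{K^2}(g-q)^2.
\end{equation}

If \(q<q'\) both belong to \(Q_j\), then \eqref{eq:V-estimate} gives
\[
|V_j(q')-V_j(q)|\leq\frac{q'-q}{16G^2}<\frac{2(q'-q)}{3G},
\]
so \(\tau_{j,q'}<\tau_{j,q}\). Moreover \(0,G\in Q_j\), with \(\tau_{j,0}=0\) and \(\tau_{j,G}\geq-\frac1{16G}-\frac23>-\frac34\). This proves \textbf{(i)}.

For \textbf{(ii)}, substitution in \eqref{eq:lines} and the identity \(k_g-k_q=g-q\) yield
\[
\ell_{j,g}(\tau_{j,q})-\ell_{j,q}(\tau_{j,q})
=k_g\bigl(V_j(g)-V_j(q)\bigr)-\frac{(g-q)^2}{3G}.
\]
Since \(D(g)\leq0\) and \(G\geq3\), estimate \eqref{eq:V-estimate} shows that
\[
k_g\bigl(V_j(g)-V_j(q)\bigr)
\leq\frac{(K+G)G}{K^2}(g-q)^2
\leq\frac{13}{48G}(g-q)^2<\frac{(g-q)^2}{3G}.
\]
This proves \textbf{(ii)}.
\end{proof}

Lemmas~\ref{lem:log} and~\ref{lem:envelope} allow us to build a function \eqref{eq:M} with many sign changes. The exponents \(k_g\) will not depend on the length \(P\) of the chains. For large \(P\), the thin zones of Lemma~\ref{lem:first-order} therefore form a negligible part of all the zones.

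\begin{proposition}\label{prop:signs}
Let \(G\) and \(k_g\) be given by \eqref{eq:parameters}, and let \(P\geq1\) be an integer. There are chains \(U_1,\cdots,U_G\), each of length \(P\), a compact interval \(I\), and constants \(z_g,C_g\) as in Lemma~\ref{lem:first-order}, such that the function \eqref{eq:M} has \(2PG(1+d/3)\) sign changes on \(I\).
\end{proposition}

\begin{proof}
Put \(J=PG\) and \(I_j=[j-\frac34,j]\) for \(0\leq j\leq J\). List the integers \(0,\cdots,J-1\) as \(i_1,\cdots,i_J\) in such a way that \(\pi(i_1)\leq\cdots\leq\pi(i_J)\). The first \(gP\) entries are then exactly those with \(\pi(i)<g\).

We first construct the logarithmic limit of the chains. We claim that there are maps \(\theta_t=\theta_{\beta_t,\,\delta_{\pi(i_t)}}\), \(1\leq t\leq J\), whose compositions \(\Theta_t=\theta_t\circ\cdots\circ\theta_1\) satisfy
\begin{equation}\label{eq:shifts}
\Theta_t(\sigma)=\sigma+\sum_{s\leq t,\ i_s\geq j}\delta_{\pi(i_s)}
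\qquad\text{for }\sigma\in I_j,\quad0\leq j\leq J.
\end{equation}
This holds for \(t=0\) with \(\Theta_0\) the identity. Suppose it holds for \(t-1\), and let \(i=i_t\). Since \(i\) is not among \(i_1,\cdots,i_{t-1}\), the map \(\Theta_{t-1}\) translates \(I_i\) and \(I_{i+1}\) by the same amount. Let \(\beta_t=\Theta_{t-1}(i+\frac14)\) be the left endpoint of the image of \(I_{i+1}\). By \eqref{eq:delta}, the right endpoint of the image of \(I_i\) satisfies
\[
\Theta_{t-1}(i)=\beta_t-\tfrac14<\beta_t-2\delta_{\pi(i)}.
\]
As \(\Theta_{t-1}\) is increasing, \(\theta_t\) adds \(\delta_{\pi(i)}\) on the images of \(I_0,\cdots,I_i\) and is the identity on the images of \(I_{i+1},\cdots,I_J\). This proves \eqref{eq:shifts} for \(t\).

Take \(t=gP\) and \(\sigma=j+\tau\) with \(-\frac34\leq\tau\leq0\). By \eqref{eq:delta} and \eqref{eq:lines}, the sum in \eqref{eq:shifts} equals
\[
\sum_{p<g}\delta_p\bigl(P-n_p(j)\bigr)=\frac{(J-j)g}{k_g}-V_j(g).
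\]
It follows that
\begin{equation}\label{eq:exponent}
Jg-\frac{g^2}{3G}-k_g\Theta_{gP}(j+\tau)=\ell_{j,g}(\tau)-Kj.
\end{equation}

We next define the chains. For \(\lambda>0\), let \(T_t\) be the map of Lemma~\ref{lem:log} with the parameters of \(\theta_t\). Put \(W_0(y)=y\) and \(W_t=T_t\circ W_{t-1}\). Applying Lemma~\ref{lem:log}\textbf{(i)} repeatedly, starting from \(\zeta_0=0\), we obtain zone maps \(S_t\) and numbers \(\zeta_t\) with
\[
S_t\circ\cdots\circ S_1(y)=\zeta_t+W_t(y),\qquad y>0.
\]
Set \(I=[e^{-\lambda},e^{\lambda J}]\) and
\[
U_g=S_{gP}\circ\cdots\circ S_{(g-1)P+1},\qquad
z_g=\zeta_{gP},\qquad
C_g=(-1)^g\exp\Bigl(\lambda\Bigl(Jg-\frac{g^2}{3G}\Bigr)\Bigr).
\]
Then \(Y_g-z_g=W_{gP}>0\) on \(I\). Lemma~\ref{lem:log}\textbf{(ii)}, the Lipschitz bound for \(\theta_t\), and the chain rule give, by induction on \(t\),
\begin{equation}\label{eq:W-estimate}
\bigl|\ln W_t(e^{\lambda\sigma})-\lambda\Theta_t(\sigma)\bigr|\leq t\ln3,
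\qquad
2^{-t}\leq\frac{yW_t'(y)}{W_t(y)}\leq2^t.
\end{equation}

The term with index \(g\) in \eqref{eq:M} can be written as
\[
y\,C_g\,W_{gP}(y)^{-k_g}\cdot\frac{W_{gP}(y)}{yW_{gP}'(y)}.
\]
By \eqref{eq:exponent} and \eqref{eq:W-estimate}, for \(y=e^{\lambda(j+\tau)}\) with \(j+\tau\in I_j\) we obtain
\begin{equation}\label{eq:M-asymptotic}
M(y)=y\,e^{-\lambda Kj}\sum_{g=0}^G(-1)^g\exp\bigl(\lambda\ell_{j,g}(\tau)+\mathcal O(1)\bigr).
\end{equation}
Each \(\mathcal O(1)\) here is real and at most \(J(k_G\ln3+\ln2)\) in absolute value, whatever the value of \(\lambda\).

It remains to count sign changes. Consider the finitely many points
\[
y_{j,q}=e^{\lambda(j+\tau_{j,q})}\in I,\qquad0\leq j\leq J,\quad q\in Q_j.
\]
By Lemma~\ref{lem:envelope} and \eqref{eq:M-asymptotic}, we can fix \(\lambda\) so large that \(M(y_{j,q})\) has the sign \((-1)^q\) at all of them. By Lemma~\ref{lem:envelope}\textbf{(i)}, these points are in increasing order when listed by increasing \(j\) and, for fixed \(j\), by decreasing \(q\).

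The set \(Q_j\) consists of the \(\gcd(j,G)+1\) multiples of the odd number \(G/\gcd(j,G)\) in \([0,G]\). For fixed \(j\), the parity of \(q\) therefore alternates, beginning with the odd value \(G\) and ending with the even value \(0\). Hence the signs of \(M\) alternate along the entire list.

For \(0\leq s<d\), exactly \(2\cdot3^{d-s-1}\) integers \(j\in[1,G]\) satisfy \(\gcd(j,G)=3^s\). Adding the contribution of \(j=G\), we find
\[
\sum_{j=1}^G\bigl(\gcd(j,G)+1\bigr)=\frac{2dG}3+G+G=2G\Bigl(1+\frac d3\Bigr).
\]
By periodicity, the indices \(1\leq j\leq J\) contribute \(2PG(1+d/3)\) points to the list. The index \(j=0\) contributes at least one more. This gives the required number of sign changes.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let \(G=3^d\) and \(m>6G^3\), and put \(P=\lceil(m-6G^3)/(2G)\rceil\). Then \(P\geq1\) and
\[
m-6G^3\leq2PG<m-6G^3+2G.
\]
Proposition~\ref{prop:signs} and Lemma~\ref{lem:first-order} provide chains \(A_\pm\) whose difference has
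\[
2PG\Bigl(1+\frac d3\Bigr)\geq\Bigl(1+\frac d3\Bigr)\bigl(m-6\cdot27^d\bigr)
\]
sign changes. Since \(G\geq3\), their lengths satisfy
\begin{align*}
n_++n_-+1&=2PG+\sum_{g=0}^G(4G^2+g-1)+1
=2PG+4G^3+\frac92G^2-\frac12G\\
&<m-2G^3+\frac92G^2+\frac32G<m.
\end{align*}
The first assertion now follows from Lemma~\ref{lem:closing}.

Next let \(m\geq2916=4\cdot27^2\), and choose \(d\geq1\) with
\[
(d+3)\,27^{d+1}\leq m<(d+4)\,27^{d+2}.
\]
The left inequality shows that \(m>6\cdot27^d\) and that
\[
\Bigl(1+\frac d3\Bigr)\bigl(m-6\cdot27^d\bigr)\geq\frac{d+3}3\,m-\frac2{27}\,m=\frac{9d+25}{27}\,m.
\]
The right inequality, together with \(\ln u\leq u-1\) and \(\ln27=3.2958\ldots<89/27\), gives
\[
\ln m<\ln\frac{d+4}{27}+(d+3)\ln27
<\frac{d-23}{27}+\frac{89(d+3)}{27}
=\frac{90d+244}{27}<10\cdot\frac{9d+25}{27}.
\]
Thus \eqref{eq:count} exceeds \(\frac1{10}m\ln m\).

For \(m<2916\) we have \(\frac1{10}m\ln m<m\). In this range the last assertion follows from the bound \(H_m\geq4m-2\) of \cite[Theorem~1.1]{CJLL26}.
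\hfill\(\Box\)

\section{The lower bound with fold points}

We replace jumps by steep linear pieces. Each replacement removes one jump point and creates two fold points. The following lemma shows that the limit cycles survive.

\begin{lemma}\label{lem:ramps}
Let \(F\) be piecewise constant, and suppose that \eqref{eq:system} has \(N\) hyperbolic crossing limit cycles. Let \(X\) be a set of jump points of \(F\). For small \(\nu>0\), define \(F_\nu\) by replacing \(F\) on each interval \([\xi-\nu,\xi+\nu]\), \(\xi\in X\), with the affine function that has the same endpoint values. Then, for all sufficiently small \(\nu\), the system with \(F_\nu\) has at least \(N\) hyperbolic crossing limit cycles.
\end{lemma}

\begin{proof}
Let \(\Gamma\) be one of the cycles, and take a transversal section through a point of \(\Gamma\) that lies on no switching line. Suppose that \(\Gamma\) meets the line \(x=\xi\), \(\xi\in X\), at the height \(y_*\). As this is a crossing, \(y_*\) lies outside the closed interval with endpoints \(F(\xi^-)\) and \(F(\xi^+)\).

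Let \(\widehat F\) be either \(F\) or \(F_\nu\). Near \(\xi\), its values lie in that interval. Hence \(|y-\widehat F(x)|\) has a positive lower bound, independent of \(\nu\), on a fixed neighborhood of \((\xi,y_*)\). In this neighborhood the orbits are graphs of solutions of
\[
\frac{\mathrm dy}{\mathrm dx}=-\frac{x}{y-\widehat F(x)}.
\]
The transition from \(x=\xi-\nu\) to \(x=\xi+\nu\) therefore changes \(y\) by \(\mathcal O(\nu)\), and its derivative is
\[
\exp\int_{\xi-\nu}^{\xi+\nu}\frac{x\dd x}{(y(x)-\widehat F(x))^2}=1+\mathcal O(\nu).
\]
The same estimates hold for the inverse transition.

For both \(F\) and \(F_\nu\), the return map near \(\Gamma\) is a finite composition of these transitions and of transitions outside the strips \(|x-\xi|<\nu\). The latter are the same for the two systems. By transversality, their first two derivatives remain bounded as \(\nu\to0\). So the two return maps differ by \(\mathcal O(\nu)\) in the \(C^1\) norm on a fixed neighborhood of the fixed point. The hyperbolic fixed point persists and gives a hyperbolic crossing limit cycle that tends to \(\Gamma\) as \(\nu\to0\). The \(N\) original cycles are disjoint compact sets, so the new cycles are distinct for small \(\nu\).
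\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:folds}.}
By Theorem~\ref{thm:main}, there is a piecewise constant function with exactly \(\mu\) jump points for which \eqref{eq:system} has more than \(\frac1{10}\mu\ln\mu\) hyperbolic crossing limit cycles. Apply Lemma~\ref{lem:ramps} to a set of \(\lfloor n/2\rfloor\) of its jump points. The resulting function has exactly \(m\) jump points and \(2\lfloor n/2\rfloor\) fold points. If \(n\) is odd, add one more fold point to the right of all the cycles and all the switching values. This proves the first assertion, and the second is the case \(m=0\).
\hfill\(\Box\)

\end{document}
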